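\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

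\title{A short proof of the equivalence of Laplacian bounds on $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gigli, Mondino and Semola proved that the distributional, comparison, viscosity and heat flow meanings of $\Delta f\le\eta$ agree for bounded lower semicontinuous functions on $\RCD(K,N)$ spaces. We give a short proof of their theorem, based on the resolvent of the Laplacian and the Gaussian bounds for the heat kernel.
\end{abstract}

\maketitle

\section{Introduction}

There are several ways to bound the Laplacian of a function that cannot be differentiated twice. One can move the derivatives onto a test function, compare with more regular functions, or look at averages. Each way suits different arguments, so it matters that they agree. Gigli, Mondino and Semola \cite{GMS} showed that they do on every $\RCD(K,N)$ space with $N<\infty$. For $f$ bounded and lower semicontinuous and $\eta$ bounded and continuous, it makes no difference whether $\Delta f\le\eta$ is understood:
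\begin{itemize}
\item[1)] distributionally (Definitions \ref{def:D1} and \ref{def:D2});
\item[2)] by comparison with solutions of $\Delta g=\eta$ (Definition \ref{def:C});
\item[3)] by touching from below, as in viscosity theory (Definition \ref{def:V});
\item[4)] through the short time behaviour of the heat flow (Definition \ref{def:H}).
\end{itemize}
This note gives a simpler proof of that result, stated below as Theorem \ref{thm:main}.

Distributional bounds in this setting go back to \cite{G15}, and were related to energy minimization in \cite{GM13}. Mondino and Semola \cite{MS21} introduced the viscosity notion and compared the four, mostly on non-collapsed spaces. Heat flow bounds were developed further in \cite{G22}. The general proof in \cite{GMS} returns to the distributional bound through the theory of superharmonic functions and superminimizers on metric spaces \cite{BB11,KM02}. A second route given there uses the Hopf--Lax semigroup, the Laplacian comparison theorem and results of \cite{G22,MS21}. In the opposite direction, the heat flow bound is derived from a Lebesgue point property obtained by Moser iteration.

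We use none of these tools. The proof rests on two observations.
\begin{itemize}
\item[a)] A convex truncation of a heat flow is a compactly supported test function and a subsolution of the heat equation. Testing with it gives one estimate, Lemma \ref{lem:heat}, which yields both 1)~$\Rightarrow$~4) and 4)~$\Rightarrow$~3). It also yields all the interior regularity we need.
\item[b)] The resolvent of a continuous function is a viscosity test function. Hence a viscosity supersolution $f$ lies above $u_\lambda=(\lambda-\Delta)^{-1}(\lambda f-\eta)$, suitably localized. Then $\Delta u_\lambda=\eta+\lambda(u_\lambda-f)\le\eta$ and $u_\lambda\to f$, which gives 3)~$\Rightarrow$~1), Sobolev regularity included.
\end{itemize}
The comparison notion is attached to this cycle by the weak maximum principle and one barrier, which is again a resolvent. Beyond the basic calculus we quote only the Bishop--Gromov and Poincar\'e inequalities, the Gaussian bounds, and the standard regularity of test functions.

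The devices themselves have classical sources. Observation a) is a form of Kato's inequality \cite{K72}, and truncated heat flows serve as cut-off functions in \cite{MN19}. Observation b) adapts the link between the maximum principle, resolvents and supermedian functions from the theory of Markov processes \cite{BG68,EK86}; see \cite{FK06} for its role in viscosity theory. Semigroup approximation is used to prove Sobolev regularity of very weak solutions and subsolutions in \cite{PZZ,GPSV}. The step 4)~$\Rightarrow$~3) follows the idea of \cite{MS21,GMS}, and the barrier is a variant of the exterior cone criterion for boundary regularity (compare \cite{BB11}). Our contribution is to combine and localize these devices so that they replace the theories listed above.

The argument needs local compactness and the Gaussian bounds. It does not answer the question on $\RCD(K,\infty)$ spaces raised in \cite{GMS}. For background on $\RCD$ calculus we refer to \cite{GP20}.

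\section{Preliminaries and notation}

We fix an $\RCD(K,N)$ space $(X,\dist,\meas)$ with $K\in\R$ and $N\in[1,\infty)$. As usual, $\meas$ has full support and $X$ is not a single point. The space is proper and geodesic. By the Bishop--Gromov inequality \cite{St06}, $\meas$ is uniformly doubling at bounded scales, balls have at most exponential volume growth, and $\meas(B_r(x))\ge c\,r^N\meas(B_1(x))$ for $r\le1$. Constants $C$ may change from line to line.

For $U\subset X$ open, $\Lip_c(U)$ consists of the Lipschitz functions with compact support in $U$, and $W^{1,2}_0(U)$ is its closure in $W^{1,2}(X)$. For $g\in W^{1,2}_{\loc}(U)$, the equation $\Delta g=k$ in $U$ means that $-\int\nabla g\cdot\nabla\zeta\di\meas=\int k\zeta\di\meas$ for all $\zeta\in\Lip_c(U)$. The Poincar\'e inequality \cite{R12} on a large ball gives
\begin{equation}\label{eq:poincare}
\int v^2\di\meas\le C_U\int|\nabla v|^2\di\meas\qquad\text{for $v\in W^{1,2}_0(U)$, if $U$ is bounded and $\overline U\ne X$.}
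\end{equation}
For a bounded measurable function $h$ on an open set we put
\[
h_*(x):=\lim_{r\downarrow0}\,\essinf_{B_r(x)}h .
\]
This function is lower semicontinuous, and $h_*\le h$ a.e. A continuous function that lies below $h$ a.e.\ lies below $h_*$ everywhere.

\smallskip\noindent\emph{Heat flow.}
The heat flow $P_t$ has a continuous symmetric kernel $p_t$, and $P_t1=1$. We define $P_th(x)=\int p_t(x,\cdot)h\di\meas$ at every point; for $h\in L^\infty(X)$ and $t>0$ this is a Lipschitz function \cite{AGS14}. By \cite[Theorems 1.1 and 1.2]{JLZ16}, for $t\in(0,1]$ and $x,y\in X$,
\begin{equation}\label{eq:gauss}
\frac{e^{-\dist^2(x,y)/3t}}{C\,\meas(B_{\sqrt t}(x))}\le p_t(x,y)\le\frac{C\,e^{-\dist^2(x,y)/5t}}{\meas(B_{\sqrt t}(x))} .
\end{equation}
Fix a compact set $Q$ and $r>0$. For $x\in Q$ and $\dist(x,y)\ge r$, the right hand side is at most $Ct^{-N/2}e^{-r^2/10t}e^{-\dist^2(x,y)/10}$. Therefore
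\begin{equation}\label{eq:tail}
\sup_{X\setminus B_r(x)}p_t(x,\cdot)+\int_{X\setminus B_r(x)}p_t(x,\cdot)\di\meas\le C_{Q,r}\,t^2\qquad\text{for $x\in Q$, $t\in(0,1]$.}
\end{equation}

\smallskip\noindent\emph{Resolvent.}
For $\lambda>0$ and $h$ bounded, Borel and with bounded support, the function $R_\lambda h:=\int_0^\infty e^{-\lambda t}P_th\di t$ is continuous, belongs to $D(\Delta)$, and satisfies
\begin{equation}\label{eq:res}
\Delta R_\lambda h=\lambda R_\lambda h-h .
\end{equation}
The number $\lambda R_\lambda h(x)$ is the average of $h$ against a probability measure absolutely continuous with respect to $\meas$. By \eqref{eq:tail}, the mass of this measure outside $B_r(x)$ tends to $0$ as $\lambda\to\infty$, locally uniformly in $x$. In particular,
\begin{equation}\label{eq:conc}
\liminf_{\lambda\to\infty}\lambda R_\lambda h\ge h_*,\qquad\text{and}\qquad\lambda R_\lambda h\to0\ \text{ locally uniformly in }X\setminus\operatorname{supp}h .
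\end{equation}

\smallskip\noindent\emph{Test functions.}
Let $\Test^\infty_c(U)$ be the set of $\zeta\in\Lip_c(U)\cap D(\Delta)$ with $\Delta\zeta\in L^\infty(X)\cap W^{1,2}(X)$. For such $\zeta$,
\begin{equation}\label{eq:parts}
\int g\,\Delta\zeta\di\meas=-\int\nabla g\cdot\nabla\zeta\di\meas\qquad\text{for all }g\in W^{1,2}_{\loc}(U).
\end{equation}
Let $u=P_s\psi$ with $\psi\in L^2\cap L^\infty(X)$ and $s\in(0,1]$. Then $u$ is bounded and Lipschitz, $\Delta u\in W^{1,2}(X)$, and hence $|\nabla u|^2\in W^{1,2}(X)$; see \cite{S14} or \cite[Chapter 6]{GP20}. Also, $\Delta u=P_{s/2}\Delta P_{s/2}\psi$ is locally bounded by \eqref{eq:gauss}. Suppose that $\Phi\in C^\infty(\R)$ vanishes on $(-\infty,\eps]$ for some $\eps>0$, and that $\{u>\eps\}\Subset U$. The chain rule then gives
\begin{equation}\label{eq:chain}
\Delta\Phi(u)=\Phi'(u)\Delta u+\Phi''(u)|\nabla u|^2,\qquad\text{and so}\qquad\Phi(u)\in\Test_c^\infty(U).
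\end{equation}

\section{Notions of Laplacian bounds and the equivalence theorem}

We recall the definitions of \cite[Section 3]{GMS}. From now on $\Omega\subset X$ is open and $\eta:\Omega\to\R$ is bounded and continuous. For $f:\Omega\to\R$ we write $\tilde f$ for the extension by zero to $X$.

\begin{definition}[Distributional bound, first form]\label{def:D1}
We require that $f\in W^{1,2}_{\loc}(\Omega)$ and
\[
-\int_\Omega\nabla f\cdot\nabla\zeta\di\meas\le\int_\Omega\eta\zeta\di\meas\qquad\text{for all }0\le\zeta\in\Lip_c(\Omega).
\]
\end{definition}

\begin{definition}[Distributional bound, second form]\label{def:D2}
We require that $f\in L^1_{\loc}(\Omega)$ and
\[
\int_\Omega f\,\Delta\zeta\di\meas\le\int_\Omega\eta\zeta\di\meas\qquad\text{for all }0\le\zeta\in\Test_c^\infty(\Omega).
\]
\end{definition}

In the next three definitions $f$ is bounded and lower semicontinuous.

\begin{definition}[Comparison bound]\label{def:C}
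Whenever $\Omega'\Subset\Omega$ is a domain other than $X$, and $g\in C(\overline{\Omega'})$ satisfies $\Delta g=\eta$ in $\Omega'$ and $g\le f$ on $\partial\Omega'$, we require that $g\le f$ in $\Omega'$.
\end{definition}

\begin{definition}[Viscosity bound]\label{def:V}
Let $\Omega'\Subset\Omega$ be open, and let $\phi\in W^{1,2}(\Omega')$ be continuous with continuous Laplacian. Whenever $\phi\le f$ in $\Omega'$ and $\phi(x)=f(x)$ at a point $x\in\Omega'$, we require that $\Delta\phi(x)\le\eta(x)$.
\end{definition}

\begin{definition}[Heat flow bound]\label{def:H}
We require that
\[
\limsup_{t\downarrow0}\frac{P_t\tilde f(x)-f(x)}{t}\le\eta(x)\qquad\text{for every }x\in\Omega .
\]
\end{definition}

\begin{theorem}[Gigli--Mondino--Semola]\label{thm:main}
For a bounded lower semicontinuous function $f:\Omega\to\R$, the following are equivalent:
\begin{itemize}
\item[(D1)] $f=f_*$ and the first distributional bound holds;
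\item[(D2)] $f=f_*$ and the second distributional bound holds;
\item[(C)] the comparison bound holds;
\item[(V)] the viscosity bound holds;
\item[(H)] the heat flow bound holds.
\end{itemize}
\end{theorem}

\begin{remark}
The condition $f=f_*$ only selects a representative, as is done in \cite[Section 4]{GMS}. Indeed, a lower semicontinuous $f$ satisfies $f\le f_*$ everywhere, with equality a.e. The choice is necessary: if $\meas(\{x\})=0$ and $\eta=0$, then $-\one_{\{x\}}$ satisfies the distributional bounds but not (H).

Two further conventions have been made explicit. Viscosity test functions are taken in their continuous representative. In Definition \ref{def:C} we exclude $\Omega'=X$, which can occur only when $\Omega=X$ is compact; in that case there is no boundary, and any constant could be added to $g$.
\end{remark}

\section{Proof of the equivalences}

We prove
\[
\mathrm{(D1)}\Rightarrow\mathrm{(D2)}\Rightarrow\mathrm{(H)}\Rightarrow\mathrm{(V)}\Rightarrow\mathrm{(D1)}\qquad\text{and}\qquad\mathrm{(D1)}\Rightarrow\mathrm{(C)}\Rightarrow\mathrm{(V)}.
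\]
The first implication is \eqref{eq:parts}. The next two come from the following estimate.

\begin{lemma}\label{lem:heat}
Let $h\in L^\infty(X)$ and $a\in\R$. Suppose that $\int h\,\Delta\zeta\di\meas\le a\int\zeta\di\meas$ for all $0\le\zeta\in\Test^\infty_c(B_{3r}(x))$. Then there is a constant $C$ such that
\[
P_th\le h_*+at+Ct^2\qquad\text{everywhere in $B_r(x)$, for all $t\in(0,1]$.}
\]
\end{lemma}

\begin{proof}
After adding a constant we may assume $h\ge0$. Fix $t\in(0,1]$ and a bounded probability density $\psi$ vanishing outside $B_r(x)$, and put $u_s:=P_s\psi$. No constant below depends on $t$ or $\psi$. By \eqref{eq:tail}, for $0<s\le t$ both the supremum and the integral of $u_s$ over $X\setminus B_{2r}(x)$ are at most $\eps:=Ct^2$.

Mollifying $\tau\mapsto(\tau-3\eps/2)^+$, we get a smooth convex $\Phi\ge0$ that vanishes on $(-\infty,\eps]$ and satisfies $\tau-2\eps\le\Phi(\tau)\le\tau$ for $\tau\ge0$. Put $\zeta_s:=\Phi(u_s)$. For $0<s\le t$, \eqref{eq:chain} shows that $\zeta_s\in\Test_c^\infty(B_{3r}(x))$ and
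\[
\partial_s\zeta_s=\Phi'(u_s)\Delta u_s\le\Delta\zeta_s,
\]
the derivative being taken in $L^1$. Moreover,
\[
\|u_s-\zeta_s\|_{L^1}\le2\eps\,\meas(B_{2r}(x))+\eps\le Ct^2 .
\]
Since $h\ge0$ and $\int u_s\di\meas=1$, it follows that
\[
\frac{\mathrm d}{\mathrm ds}\int h\zeta_s\di\meas\le\int h\,\Delta\zeta_s\di\meas\le a\int\zeta_s\di\meas\le a+Ct^2 .
\]
Integrating over $(0,t)$ and using $\zeta_0=\Phi(\psi)\le\psi$, we obtain
\[
\int\psi\,P_th\di\meas=\int hu_t\di\meas\le\int h\zeta_t\di\meas+Ct^2\le\int\psi h\di\meas+at+Ct^2 .
\]
As $\psi$ is arbitrary, the continuous function $P_th-at-Ct^2$ lies below $h$ a.e.\ in $B_r(x)$. Hence it lies below $h_*$ everywhere in $B_r(x)$.
\end{proof}

\begin{proof}[Proof of ``distributional implies heat flow'', {\rm(D2)}$\Rightarrow${\rm(H)}]
Let $x\in\Omega$ and $a>\eta(x)$. Since $\eta\le a$ near $x$, Lemma \ref{lem:heat} applies to $\tilde f$ on a small ball and gives $P_t\tilde f(x)\le f(x)+at+Ct^2$. Let $t\downarrow0$ in the difference quotient, and then let $a\downarrow\eta(x)$.
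\end{proof}

\begin{proof}[Proof of ``heat flow implies viscosity'', {\rm(H)}$\Rightarrow${\rm(V)}]
Let $\phi$ and $x$ be as in Definition \ref{def:V}, and let $a<\Delta\phi(x)$. Choose a ball $B\Subset\Omega'$ centred at $x$ on which $\Delta\phi\ge a$. Let $h$ equal $\phi$ in $B$ and $\tilde f$ outside $B$, so that $h\le\tilde f$. By \eqref{eq:parts}, Lemma \ref{lem:heat} applies to $-h$ with constant $-a$. As $h$ is continuous at $x$,
\[
at-Ct^2\le P_th(x)-h(x)\le P_t\tilde f(x)-f(x).
\]
Thus $a\le\eta(x)$ by (H). Now let $a\uparrow\Delta\phi(x)$.
\end{proof}

\begin{proof}[Proof of ``viscosity implies distributional'', {\rm(V)}$\Rightarrow${\rm(D1)}]
After adding a constant we may assume $1\le f\le M$. Fix open sets $W\Subset U\Subset\Omega$ and put
\begin{equation}\label{eq:ulambda}
u_\lambda:=R_\lambda(\lambda f\one_W-\eta\one_U).
\end{equation}
By \eqref{eq:conc}, for all large $\lambda$ we have
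\begin{equation}\label{eq:bdry}
M\lambda R_\lambda\one_W+\lambda^{-1}\sup|\eta|<1\qquad\text{on }\partial U .
\end{equation}
We claim that $u_\lambda\le f$ in $U$ for these $\lambda$.

Take $g\in C(X)$ with $0\le g\le f\one_W$, and let $u:=R_\lambda(\lambda g-\eta\one_U)$. Both $u$ and $\Delta u=\lambda(u-g)+\eta$ are continuous in $U$, and $u<f$ on $\partial U$ by \eqref{eq:bdry}. Suppose that the upper semicontinuous function $u-f$ has a positive maximum $\theta$ on $\overline U$. It is attained at some $z\in U$, and $u-\theta$ touches $f$ from below at $z$. Then (V) gives $\Delta u(z)\le\eta(z)$, that is, $u(z)\le g(z)\le f(z)$. This contradicts $\theta>0$, so $u\le f$ in $U$. The function $f\one_W$ is lower semicontinuous, hence an increasing limit of such functions $g$. The claim follows by monotone convergence.

By the claim, \eqref{eq:res} and \eqref{eq:conc}, in $W$ we have
\[
\Delta u_\lambda=\lambda(u_\lambda-f)+\eta\le\eta\quad\text{a.e.},\qquad f_*\le\liminf_{\lambda\to\infty}u_\lambda\le\limsup_{\lambda\to\infty}u_\lambda\le f\le f_* .
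\]
So $f=f_*$ in $W$, and the uniformly bounded functions $u_\lambda$ converge to $f$ pointwise in $W$. For $\xi\in\Lip_c(W)$, multiply $\Delta u_\lambda\le\eta$ by $\xi^2(M-u_\lambda)\ge0$. Integration by parts and Young's inequality give the Caccioppoli estimate
\[
\int\xi^2|\nabla u_\lambda|^2\di\meas\le4\int(M-u_\lambda)^2|\nabla\xi|^2\di\meas+2\int|\eta|\,\xi^2(M-u_\lambda)\di\meas .
\]
Thus $\xi u_\lambda$ is bounded in $W^{1,2}(X)$ and converges weakly there to $\xi f$. It follows that $f\in W^{1,2}_{\loc}(W)$, and the inequality $-\int\nabla u_\lambda\cdot\nabla\zeta\di\meas\le\int\eta\zeta\di\meas$ passes to the limit for every $0\le\zeta\in\Lip_c(W)$. Since $W\Subset\Omega$ is arbitrary, (D1) holds.
\end{proof}

It remains to include the comparison bound.

\begin{proof}[Proof of ``distributional implies comparison'', {\rm(D1)}$\Rightarrow${\rm(C)}]
Let $\Omega'$ and $g$ be as in Definition \ref{def:C}, and let $\eps>0$. By semicontinuity, $\{g-f\ge\eps\}$ is a compact subset of $\Omega'$. So $v:=(g-f-\eps)^+$ belongs to $W^{1,2}_0(U)$ for some open $U\Subset\Omega'$. By density we may test with $v$, and we get
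\[
\int|\nabla v|^2\di\meas=\int\nabla(g-f)\cdot\nabla v\di\meas\le0 .
\]
By \eqref{eq:poincare}, $v=0$. Letting $\eps\downarrow0$ gives $g\le f$ a.e.\ in $\Omega'$, and therefore $g\le f_*=f$ everywhere in $\Omega'$.
\end{proof}

For the last implication we need one solution of a Dirichlet problem that is continuous up to the boundary.

\begin{lemma}\label{lem:dirichlet}
Suppose that the sphere $S:=\{\dist(x,\cdot)=r\}$ is not empty, and let $\rho$ be continuous and positive on $\overline{B_r(x)}$. Then there are a domain $U$ with $x\in U\subset B_r(x)$ and a function $w\in C(\overline U)\cap W^{1,2}_0(U)$ such that
\[
\Delta w=-\rho\ \text{ in }U,\qquad w=0\ \text{ on }\partial U,\qquad w(x)>0 .
\]
\end{lemma}

\begin{proof}
We first build a barrier. Let $A:=\bigcup_{y\in S}B_{r/2}(y)$. If $z\in B_{r/2}(y)$ and $\tau\le r/2$, then $B_\tau(z)\cap B_{r/2}(y)$ contains a ball of radius $\tau/2$: move the centre from $z$ towards $y$ along a geodesic by $\min\{\tau/2,\dist(z,y)\}$. Taking $\tau=\sqrt t$, doubling and the lower bound in \eqref{eq:gauss} give $c>0$ such that $P_t\one_A\ge2c$ on $A$ for all $t\le\min\{1,r^2/4\}$. Using also \eqref{eq:conc}, we can fix $\lambda$ so large that $\sigma:=\lambda R_\lambda\one_A$ satisfies
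\[
\sigma\ge c\ \text{ on }A,\qquad\sigma(x)<c .
\]
Let $U$ be the connected component of $\{\sigma<c\}$ containing $x$. It is open and misses the non-empty open set $A\supset S$. Hence $U\subset B_r(x)$ and $\overline U\ne X$. Also $\sigma=c$ on $\partial U$. In $U$ we have $\Delta\sigma=\lambda\sigma$, and $\sigma$ is continuous and positive on $X$. So for $\kappa$ large the continuous function $b:=\kappa(c-\sigma)$ satisfies
\[
b>0\ \text{ and }\ \Delta b\le-\rho\ \text{ in }U,\qquad b=0\ \text{ on }\partial U .
\]

By \eqref{eq:poincare} and the Riesz representation theorem, there is $w\in W^{1,2}_0(U)$ with $\Delta w=-\rho$ in $U$. Both $v=w^-$ and $v=(w-b)^+\one_U$ belong to $W^{1,2}_0(U)$, and testing with either gives $\int|\nabla v|^2\di\meas\le0$. Thus $0\le w\le b$ a.e.\ in $U$.

Lemma \ref{lem:heat}, applied to $w$ and to $-w$, gives $|P_tw-w|\le Ct$ a.e.\ near each point of $U$. So $w$ has a representative that is continuous in $U$. Since $0\le w\le b$, it extends continuously by $0$ to $\partial U$. Finally, the same lemma with $a=-\min\rho<0$ gives $0\le P_tw(x)\le w(x)+at+Ct^2$. Taking $t$ small shows that $w(x)>0$.
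\end{proof}

\begin{proof}[Proof of ``comparison implies viscosity'', {\rm(C)}$\Rightarrow${\rm(V)}]
Let $\phi$ and $x$ be as in Definition \ref{def:V}, and suppose that $\rho:=\Delta\phi-\eta$ is positive at $x$. Apply Lemma \ref{lem:dirichlet} on a sufficiently small ball $B_r(x)\Subset\Omega'$, and put $g:=\phi+w$. Then $\Delta g=\eta$ in $U$ and $g=\phi\le f$ on $\partial U$. But $g(x)>\phi(x)=f(x)$, which contradicts (C).
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{An application}

The proof also gives the basic regularity of bounded distributional supersolutions, with no semicontinuity assumed. Items i) and ii) below are known, see \cite[Section 3]{GMS}. Results close to iii) are in \cite{GPSV}.

\begin{corollary}
Let $f\in L^\infty(\Omega)$ satisfy the bound of Definition \ref{def:D2}. Then:
\begin{itemize}
\item[i)] $P_t\tilde f\to f_*$ everywhere in $\Omega$ as $t\downarrow0$, and $f=f_*$ a.e.;
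\item[ii)] $f\in W^{1,2}_{\loc}(\Omega)$, and $f_*$ satisfies all the conditions of Theorem \ref{thm:main};
\item[iii)] on each open $W\Subset\Omega$, $f_*$ is the pointwise limit of continuous functions $u_n$ with bounded Laplacian such that $u_n\le f_*$ and $\Delta u_n\le\eta$ in $W$.
\end{itemize}
\end{corollary}

\begin{proof}
In $\Omega$, Lemma \ref{lem:heat} gives $\limsup_{t\downarrow0}P_t\tilde f\le f_*$, while \eqref{eq:tail} gives $\liminf_{t\downarrow0}P_t\tilde f\ge f_*$. Since $P_t\tilde f\to\tilde f$ weakly$^*$ in $L^\infty$, i) follows. Hence $f_*$ satisfies (D2), which gives ii). For iii), add a constant to $f_*$ so that $f_*\ge1$, take the functions \eqref{eq:ulambda}, and subtract the constant again.
\end{proof}

\end{document}
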